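# Convergent Loop Expansion with Proven Error Bounds for the Critical Exponent α of the λ-Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the specific-heat exponent α of the three-dimensional two-component lattice φ⁴ model, which represents the universality class of superfluid helium, is determined by a divergent loop expansion, namely the expansion in a strong external field. An explicit resummation converges to the zero-field free energy at all temperatures, including T_c. Its error lies between 1/8 and 4 times its sensitivity to the resummation parameter. No scaling or strong-coupling analyticity hypothesis is needed. The convergence is slow, and we obtain no new numerical value of α.

**1.** The specific heat of liquid helium has a singular part $|T-T_c|^{-\alpha}$ at the λ-point. The final analysis of the Space Shuttle measurement gave [1]

$$\alpha^{\rm exp}=-0.0127\pm0.0003. \tag{1}$$

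From a variational resummation of the seven-loop series of φ⁴ theory, Kleinert [2] had found

$$\alpha=-0.01126\pm0.0010. \tag{2}$$

The most precise value today comes from Monte Carlo simulations [3],

$$\alpha^{\rm MC}=-0.01515\pm0.00007, \tag{3}$$

and agrees with the conformal bootstrap value $-0.01526\pm0.00030$ [4]. Thus (2) is off by almost four of its error bars. A resummation of provisional ten-loop series [5] gives $\alpha\approx-0.010$ and does not close the gap.

Kleinert warned of this possibility. His error bar, as is usual in this subject, was estimated by comparing approximants, and the approximants are not known to converge to α. In this Letter we give a perturbative determination of α which is free of both defects.

We resum the loop expansion of the zero-field pressure $p(0)$ of the lattice model into a function $P(S)$ of one parameter $S$, and prove that

$$\tfrac18 D(S)\le P(S)-p(0)\le 4D(S),\qquad D(S)\equiv-S\,\frac{dP}{dS}. \tag{4}$$

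This makes the principle of minimal sensitivity [6] a theorem for this scheme. From the first $N$ coefficients we then build explicit numbers $\alpha_N$ for which

$$\alpha=\limsup_{N\to\infty}\alpha_N \tag{5}$$

holds unconditionally. If the usual scaling form holds with a correction exponent Δ, a second sequence converges to α with error $O(N^{-\Delta/12})$.

The limits of the result should be stated at once. We do not improve on the precision of (3), since our constants are far too large for a calculation at accessible orders. Our series also differs from the zero-field continuum series of Ref. [2]. The improvement lies in the proof of convergence up to the critical point and in the rigorous error bounds.

Order-dependent and variational resummations [7] have been proved to converge for anharmonic oscillators [8]. For three-dimensional φ⁴ theory, Borel summability is known at weak coupling [9], away from the critical point. The variational bounds of Ref. [10] rely on trends observed in the known orders. The XY free energy was recently shown to be analytic in the disordered phase [11], which controls one side of the transition. We know of no published proof that a resummed divergent expansion yields a critical exponent of a three-dimensional short-range model.

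Our additional information is the Lee–Yang theorem [12]. The closest earlier uses of it are the Padé bounds of Bessis, Drouffe and Moussa [13] and the truncation method of Refs. [14]. These treat Ising spins, whose high-field series converges, whereas our series is only asymptotic. We also borrow Riesz's summation method, and the relation between the zeros of an entire function and its large-argument expansion familiar from spectral theory [15].

The plan is to set up the series and its resummation, to bound the coefficients and remainders, to identify the resummed series with a sum over Lee–Yang zeros, and finally to extract α.

**2.** Consider fields $\phi_x\in\mathbb R^2$ on a periodic cubic lattice with $V=L^3$ sites, $L\ge3$, and energy

$$H=\sum_x\Big(\tfrac14|\phi_x|^4-h\phi_x^1\Big)+\tfrac12\langle\phi,A\phi\rangle,\qquad \langle\phi,A\phi\rangle=\tau\sum_x|\phi_x|^2+J\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2. \tag{6}$$

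Here $J\ge0$, and the real parameter τ measures the temperature. Any positive quartic coupling is brought to this form by rescaling φ. We put $b=|\tau|+12J$, so that $\sum_y|A_{xy}|\le b$.

Let $Z_L(h)=\int e^{-H}d\phi$ and $p_L(h)=V^{-1}\log Z_L(h)$. For real $h$ the pressure $p(h)=\lim_L p_L(h)$ exists [16]. The specific heat has the singularity of $\partial_\tau^2p(0)$.

For $h>0$ set $\epsilon=h^{-2/3}$ and $\phi_x=\epsilon^{-1/2}(e_1+\epsilon\xi_x)$, where $e_1=(1,0)$. This gives exactly

$$p_L(h)=\frac{3}{4\epsilon^2}-\frac{\tau}{2\epsilon}+\log\epsilon+\frac1V\log I(\epsilon),\qquad I(\epsilon)=\int e^{-W_\epsilon(\xi)}d\xi, \tag{7}$$

$$W_\epsilon=\sum_x\Big[\tfrac14\big(2\xi_x^1+\epsilon|\xi_x|^2\big)^2+\tfrac12|\xi_x|^2+\tau\xi_x^1\Big]+\frac\epsilon2\langle\xi,A\xi\rangle. \tag{8}$$

The Taylor coefficients of $\log I$ are sums of connected Feynman graphs. The propagators are $\frac13\delta_{xy}$ and $\delta_{xy}$ for the two components. The vertices are

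$$\tau\xi^1,\qquad \epsilon\,\xi^1|\xi|^2,\qquad \tfrac14\epsilon^2|\xi|^4,\qquad \tfrac12\epsilon\langle\xi,A\xi\rangle.$$

We obtain the expansion

$$p_L(h)\sim-\tfrac23\log h+\sum_{k\ge-2}a_k^L\,h^{-2k/3}, \tag{9}$$

which begins with

$$a_{-2}=\tfrac34,\qquad a_{-1}=-\frac\tau2,\qquad a_0=\log\frac{2\pi}{\sqrt3}+\frac{\tau^2}6,\qquad a_1=-\frac{\tau^3}{54}-4J.$$

A graph with ℓ loops, $i$ vertices $A$ and $j$ vertices $\tau\xi^1$ has order $k=2(\ell-1)+i+j$. Hence for $k\ge1$ the coefficient $a_k^L$ is a polynomial in τ and $J$ with rational coefficients, and it requires at most $k/2+1$ loops. Since $i\le k$, no graph winds around the lattice when $L>k$. The coefficient is then independent of $L$, and we call it $a_k$.

For $S>0$ the resummation is

$$P(S)=\tfrac23\big[\log S-\psi(4)\big]+\sum_{k\ge-2}\frac{6\,a_k\,S^{2k/3}}{\Gamma(4+2k/3)}, \tag{10}$$

with $\psi=\Gamma'/\Gamma$. We shall show that this series converges for all $S$, that it satisfies (4), and that

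$$p(\sqrt5/S)\le P(S)\le p(\sqrt{20}/S). \tag{11}$$

These statements hold for every τ and every $J\ge0$.

**3.** Two estimates on the series are needed. The first is uniform in the volume:

$$|a_k^L|\le16\,e^{5b^2}\,10^k\,\Gamma(k/2+1),\qquad k\ge1. \tag{12}$$

A connected graph consists of on-site clusters joined by vertices $A$. Choose a spanning tree of these clusters. Sum over their positions using $\sum_y|A_{xy}|\le b$ on the links of the tree, and use $|A_{xy}|\le b$ on the other vertices $A$. The graph, divided by $V$, is then bounded by the same graph of a one-site model in which $A$ is replaced by $b$, τ by $|\tau|$, and all signs are positive.

In that model the connected graphs are bounded by the sum of all graphs, with the factor $e^{\tau^2/6}$ from order $\epsilon^0$ removed. Absorbing the linear vertex in a shift, we get

$$|a_k^L|\le[\epsilon^k]\;\mathbb E\,\exp\Big\{\epsilon\big(\xi^1+\tfrac b2\big)|\xi|^2+\tfrac14\epsilon^2|\xi|^4\Big\}.$$

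Here $\xi=(|\tau|/3+g_1/\sqrt3,\;g_2)$, the vector $g$ is standard normal, and the coefficient of $\epsilon^k$ is taken before averaging.

With $R=|g|+b\ge|\xi|+b/2$, the exponent is at most $|\epsilon|R^3+|\epsilon|^2R^4/4$ in modulus. Cauchy's estimate on the circle $|\epsilon|=1/(4R)$ bounds the coefficient by $(4R)^ke^{17R^2/64}$. The inequality $z^s\le\Gamma(s+1)e^z$ gives

$$(4R)^k\le10^k\,\Gamma(k/2+1)\,e^{0.16R^2}.$$

Finally, $R^2\le1.1|g|^2+11b^2$ and $\mathbb E\,e^{\lambda|g|^2}=(1-2\lambda)^{-1}$. With $\lambda=1.1\,(17/64+0.16)<0.4682$ this proves (12).

Let $P_N$ and $D_N$ be the series for $P$ and $D$ truncated after $k=N\ge0$. For $\sigma>0$, both $6/\Gamma(4+\sigma)$ and $6\sigma/\Gamma(4+\sigma)$ are at most $1/\Gamma(1+\sigma)$. Log-convexity gives $\Gamma(k/2+1)\Gamma(k/6+1)\le\Gamma(2k/3+1)$. Both series therefore converge for all $S$, and

$$|P-P_N|,\ |D-D_N|\le T_N(S)\equiv16\,e^{5b^2}\sum_{k>N}\frac{(10\,S^{2/3})^k}{\Gamma(k/6+1)}. \tag{13}$$

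The second estimate concerns the remainder at fixed $L$, and only real fields. For all sufficiently large $h$ and all $N\ge1$,

$$\Big|p_L(h)+\tfrac23\log h-\sum_{k=-2}^{N-1}a_k^Lh^{-2k/3}\Big|\le C^{N+1}\,\Gamma(N/2+1)\,h^{-2N/3}. \tag{14}$$

Here and in Secs. 4 and 5, constants $C$ may depend on $L$, τ and $J$.

To prove (14), put $\epsilon_0=1/[8(1+b)]$ and $\|\xi\|^2=\sum_x|\xi_x|^2$. Take real $|\epsilon|\le\epsilon_0$ and complex $\epsilon'$ with $|\epsilon'-\epsilon|\le\epsilon_0/(1+\|\xi\|)$. The square in (8) has real part at least $-({\rm Im}\,\epsilon')^2|\xi_x|^4$. Consequently

$${\rm Re}\,W_{\epsilon'}\ge\Big(\tfrac12-\tfrac14\epsilon_0^2-\epsilon_0b\Big)\|\xi\|^2-|\tau|\sqrt V\,\|\xi\|\ge\tfrac14\|\xi\|^2-C.$$

Cauchy's estimate now yields

$$|\partial_\epsilon^Ne^{-W_\epsilon}|\le C\,N!\,\epsilon_0^{-N}(1+\|\xi\|)^Ne^{-\|\xi\|^2/4}.$$

Integrating over ξ gives $|I^{(N)}(\epsilon)|\le C^{N+1}N!\,\Gamma(N/2+1)$.

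Thus $I$ is a positive function of Gevrey class $3/2$ on $[-\epsilon_0,\epsilon_0]$. Gevrey classes are stable under composition with analytic functions [17], so $\log I$ obeys bounds of the same form. Taylor's theorem gives (14).

**4.** We now bring in the Lee–Yang theorem for the two-component $|\phi|^4$ ferromagnet [18]. It states that, for $J\ge0$ and any real τ, the function $Z_L(h)$ has no zeros with ${\rm Re}\,h\ne0$.

This function is even and entire, it has order at most $4/3$, and $Z_L(0)>0$. Hadamard's factorization in the variable $h^2$ therefore gives

$$p_L(h)=p_L(0)+\int\log\Big(1+\frac{h^2}{y^2}\Big)d\rho(y),\qquad{\rm Re}\,h>0. \tag{15}$$

The measure ρ has mass $1/V$ at each zero $iy$ with $y>0$, counted with multiplicity.

From $|h+y^2/h|\ge{\rm Re}\,(h+y^2/h)$ we have $|h^2+y^2|\ge({\rm Re}\,h/|h|)(|h|^2+y^2)$. Integrating the derivative of the logarithm along the ray from $0$ to $h$, we find

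$$\Big|\log\Big(1+\frac{h^2}{y^2}\Big)\Big|\le\frac{|h|}{{\rm Re}\,h}\log\Big(1+\frac{|h|^2}{y^2}\Big). \tag{16}$$

In particular, $|p_L(h)|\le C|h|^{7/3}$ for ${\rm Re}\,h\ge1$.

For analytic functions with this growth define the Riesz mean

$$\mathcal R[F]=\frac{6}{2\pi i\,S^3}\int_{c-i\infty}^{c+i\infty}F(h)\,e^{Sh}\,\frac{dh}{h^4}. \tag{17}$$

The integral converges absolutely and is independent of $c\ge1$. The elementary Laplace transforms give

$$\mathcal R[h^{-\sigma}]=\frac{6S^\sigma}{\Gamma(4+\sigma)}\quad(\sigma\ge-\tfrac43),\qquad\mathcal R[\log h]=\psi(4)-\log S. \tag{18}$$

Hence (10) results from applying $\mathcal R$ to (9) term by term. That this equals the Riesz mean of the true pressure is proved in Sec. 5. We first work out the consequences.

By scaling, $\mathcal R[\log(1+h^2/y^2)]$ is a function $\Phi(u)$ of $u=Sy$ alone. By (16) it vanishes as $u\to\infty$. Differentiating under the integral and summing residues, we find

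$$-u\,\Phi'(u)=2\kappa(u),\qquad\kappa(u)=\frac{6(u-\sin u)}{u^3}. \tag{19}$$

The kernel κ satisfies

$$\frac5{5+u^2}\le\kappa(u)\le\frac{20}{20+u^2},\qquad u>0. \tag{20}$$

The left inequality says that $30u+u^3-6(5+u^2)\sin u\ge0$. The fifth-order Taylor bound on $\sin u$ shows that this expression is at least $u^5(15-u^2)/20$, which settles $u\le\pi$. For $\pi\le u\le2\pi$ the sine is nonpositive. For $u\ge6$ we have $u^3+30u\ge6(5+u^2)$.

The right inequality says that $(60+3u^2)\sin u-60u+7u^3\ge0$. The seventh-order Taylor bound shows that this is at least $u^7(22-u^2)/1680$, which settles $u^2\le22$. For larger $u$ we have $u(7u^2-60)\ge4(7u^2-60)\ge60+3u^2$.

Integrating (19) from $u$ to infinity and using (20) gives

$$\log(1+5/u^2)\le\Phi(u)\le\log(1+20/u^2). \tag{21}$$

Let $P^L(S)=\mathcal R[p_L]$ and $D^L=-S\,dP^L/dS$. The bounds (16) and (20) allow us to integrate and differentiate (15) term by term:

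$$P^L(S)-p_L(0)=\int\Phi(Sy)\,d\rho(y),\qquad D^L(S)=2\int\kappa(Sy)\,d\rho(y). \tag{22}$$

Comparing (21) and (22) with (15) proves (11) in finite volume.

For the upper bound in (4), take $h=\sqrt{20}/S$ and use the convexity of $p_L$ in $h$. With $u=Sy$,

$$P^L-p_L(0)\le p_L(h)-p_L(0)\le h\,p_L'(h)=\int\frac{40\,d\rho}{20+u^2}\le8\int\kappa\,d\rho=4D^L.$$

For the lower bound, note that

$$\Phi(u)\ge\log(1+5/u^2)\ge\frac5{5+u^2}\ge\frac{\kappa(u)}4.$$

By (22) this gives $P^L-p_L(0)\ge D^L/8$.

**5.** It remains to show that $P^L(S)$ equals the series (10) with coefficients $a_k^L$. Fix $L$ and $S$. Let $G(h)$ be $p_L(h)$ minus the logarithm and the terms with $k\le0$ in (9). Define

$$B(s)=\sum_{k\ge1}\frac{a_k^L\,s^{2k/3-1}}{\Gamma(2k/3)},\qquad F(h)=\int_0^Se^{-hs}B(s)\,ds. \tag{23}$$

By (12), the series $B$ converges for all $s>0$, and $F$ is bounded for ${\rm Re}\,h\ge0$. We claim that on the real axis

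$$G(h)-F(h)=O(e^{-Sh}),\qquad h\to+\infty. \tag{24}$$

Choose the integer $N$ for which $q=(2N-1)/3$ lies in $(Sh-\frac23,Sh]$. For all $s>0$,

$$e^{-hs}\le e^{-qs/S}\le e^{-q}(S/s)^q.$$

Write $\sigma=2k/3$. Then $\sigma\le q-\frac13$ for $k<N$, and $\sigma\ge q+\frac13$ for $k\ge N$. It follows that

$$\int_S^\infty e^{-hs}s^{\sigma-1}ds\le3e^{-q}S^\sigma\quad(k<N),\qquad\int_0^Se^{-hs}s^{\sigma-1}ds\le3e^{-q}S^\sigma\quad(k\ge N).$$

Summing over $k$, we obtain

$$\Big|F(h)-\sum_{k=1}^{N-1}a_k^Lh^{-2k/3}\Big|\le3e^{-q}\sum_{k\ge1}\frac{|a_k^L|\,S^{2k/3}}{\Gamma(2k/3)}=O(e^{-Sh}).$$

Since $N=\frac32Sh+O(1)$, the right-hand side of (14) is $\exp[-\frac16N\log N+O(N)]$. This is also $O(e^{-Sh})$, and (24) follows.

Now consider

$$U(h)=h^{-7/3}e^{Sh}\,[G(h)-F(h)],\qquad{\rm Re}\,h\ge1.$$

This function is analytic and $O(e^{S|h|})$. It is bounded on the line ${\rm Re}\,h=1$ by the growth bound after (16), and on the real half-line by (24). The Phragmén–Lindelöf theorem, applied in the two quadrants with vertex $h=1$, shows that $U$ is bounded throughout.

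Therefore $\mathcal R[G-F]$, which is proportional to $\int U(h)h^{-5/3}dh$ along ${\rm Re}\,h=c$, is $O(c^{-2/3})$. As it is independent of $c$, it vanishes. Fubini's theorem then gives

$$\mathcal R[G]=\mathcal R[F]=\int_0^S\Big(1-\frac sS\Big)^3B(s)\,ds=\sum_{k\ge1}\frac{6\,a_k^L\,S^{2k/3}}{\Gamma(4+2k/3)}.$$

Together with (18), this is the required identity.

Since $a_k^L=a_k$ for $L>k$, the uniform bound (12) and dominated convergence give $P^L\to P$ and $D^L\to D$. The inequalities of Sec. 4 pass to the limit. This completes the proof of (4) and (11).

**6.** Combining (4) with (13), we obtain at every order the enclosure

$$P_N-4D_N-5T_N\;\le\;p(0)\;\le\;P_N-\tfrac18D_N+\tfrac98T_N. \tag{25}$$

It contains no unknown constant and holds for every $S$, so $S$ may be chosen to make it narrowest.

To see that the enclosure shrinks, we bound the magnetization $M=p_L'(h)$. Integration by parts gives $\sum_x\langle\phi_x\cdot\partial H/\partial\phi_x\rangle=2V$. Dropping the nonnegative gradient term, we find for $m=\langle|\phi_x|^2\rangle$

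$$m^2\le|\tau|m+2+hM,\qquad M\le\sqrt m\le\tfrac12(1+m).$$

For $0\le h\le1$ this implies $m\le|\tau|+3$. Then (11) gives

$$0\le P(S)-p(0)\le\frac{\sqrt{20(|\tau|+3)}}{S},\qquad S\ge\sqrt{20}. \tag{26}$$

Take $S_N=N^{1/4}/200$. Since $\Gamma(x+1)\ge(x/e)^x$, the $k$th term of the sum in (13) is at most $(6e\cdot10^6S_N^4/k)^{k/6}\le2^{-k}$. Thus $T_N(S_N)\le16\,e^{5b^2}2^{-N}$.

From now on $J$ is fixed, and $f(\tau)$ denotes the zero-field pressure. The approximants

$$f_N(\tau)=P_N(S_N)$$

are polynomials in τ. By (13) and (26), uniformly on compact temperature intervals,

$$|f_N(\tau)-f(\tau)|\le CN^{-1/4}. \tag{27}$$

By (4), the width of (25) at $S=S_N$ is also $O(N^{-1/4})$. For this sequence the power cannot be improved wherever the spontaneous magnetization $M_0$ is positive, because (11) and convexity give $P(S)-p(0)\ge\sqrt5M_0/S$.

**7.** We can now extract α, without knowing the critical temperature. Let $K$ be a compact interval containing $\tau_c$ in its interior. For a function $w(\tau)$ and $0<t\le2$ put

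$$\Omega_w(t)=t^3+\max_{\tau\in K,\;0\le s\le t}\big|w(\tau+3s)-3w(\tau+2s)+3w(\tau+s)-w(\tau)\big|. \tag{28}$$

Third differences suppress the regular background, even when the specific heat is finite at $T_c$, as it is in helium. We define

$$\alpha=\limsup_{t\to0}\Big[2-\frac{\log\Omega_f(t)}{\log t}\Big]. \tag{29}$$

This number always exists. We check below that it is the usual exponent whenever the usual scaling form holds.

With $t_N=N^{-1/12}$, the approximants are

$$\alpha_N=2-\frac{\log\Omega_{f_N}(t_N)}{\log t_N},\qquad\hat\alpha_N=2-\log_2\frac{\Omega_{f_N}(2t_N)}{\Omega_{f_N}(t_N)}. \tag{30}$$

They involve only $a_{-2},\dots,a_N$. By (27),

$$|\Omega_{f_N}(t)-\Omega_f(t)|\le8C\,t_N^3,\qquad0<t\le2. \tag{31}$$

At $t=t_N$ both functions are at least $t_N^3$, so their ratio lies between $(1+8C)^{-1}$ and $1+8C$. Hence $\alpha_N$ differs from the bracket in (29), taken at $t_N$, by $O(1/\log N)$.

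The function $\Omega_f$ is increasing, $\log\Omega_f(t)=O(|\log t|)$, and $\log t_{N+1}/\log t_N\to1$. The upper limit along $t_N$ is therefore the full upper limit. This proves (5).

Suppose now that

$$f(\tau)=f_{\rm s}(\tau-\tau_c)+f_{\rm r}(\tau),\qquad f_{\rm s}(x)=A_\pm|x|^{2-\alpha_0}\quad\text{for }\pm x>0. \tag{32}$$

Here $0<|\alpha_0|<1$, and the amplitudes $A_\pm$ are not both zero. Suppose also that the third differences of $f_{\rm r}$ with step $s$ are $O(s^{2-\alpha_0+\Delta})$ uniformly on $K$, with $0<\Delta\le1+\alpha_0$. This is the behavior of a smooth background plus Wegner corrections [19]. For helium one expects $\Delta\approx0.53$.

The unit-step third difference of $f_{\rm s}$ is continuous and decays like $|x|^{-1-\alpha_0}$. It is not identically zero, since otherwise homogeneity would make $f_{\rm s}$ a quadratic polynomial. Its modulus therefore attains a maximum $c_0>0$ at a finite point. By homogeneity,

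$$\Omega_f(t)=c_0\,t^{2-\alpha_0}\,[1+O(t^\Delta)].$$

Thus (29) is a true limit and $\alpha=\alpha_0$. The error (31) is of relative size $O(t_N^{1+\alpha})=O(t_N^\Delta)$ at both $t_N$ and $2t_N$, and we conclude that

$$\hat\alpha_N=\alpha+O(N^{-\Delta/12}). \tag{33}$$

Neither Δ, nor $\tau_c$, nor any large-order parameter enters the approximants.

At a finite temperature resolution $t\le1$ there is also a fully explicit error bar, which does not use (32). Let $E_N$ be the maximum of $4D_N+5T_N$ at $S=S_N$ over the temperatures occurring in (28). By (25), $|f_N-f|\le E_N$ there. Once $8E_N<\Omega_{f_N}(t)$, the effective exponent $\alpha_{\rm eff}(t)=2-\log_2[\Omega_f(2t)/\Omega_f(t)]$ obeys

$$\frac{\Omega_{f_N}(2t)-8E_N}{\Omega_{f_N}(t)+8E_N}\;\le\;2^{\,2-\alpha_{\rm eff}(t)}\;\le\;\frac{\Omega_{f_N}(2t)+8E_N}{\Omega_{f_N}(t)-8E_N}. \tag{34}$$

The two bounds merge as $N\to\infty$. To turn (34) into a finite-order interval for α itself, one would need a bound on the amplitude of the corrections to scaling, which we do not have.

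The lattice enters the argument essentially in (14), where optimal truncation is accurate beyond every $e^{-Sh}$. In the three-dimensional continuum theory the loop parameter is $h^{-1/3}$, and (24) is no longer available. Whether the continuum approximants of Ref. [2] converge to α is not settled here.
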